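\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm, right=3cm, top=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\vx}{\vect{x}}
\newcommand{\vk}{\vect{k}}
\newcommand{\vX}{\vect{X}}
\newcommand{\vF}{\vect{F}}
\newcommand{\vPhi}{\vect{\Phi}}
\newcommand{\vPsi}{\vect{\Psi}}

\title{A Short Proof that Simple Approximate Conservation Laws\\ of Chemical Reaction Networks are Slow Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

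\begin{document}
\maketitle

\begin{abstract}
An approximate conservation law of a chemical reaction network is a first integral of the system formed by the dominant terms of its kinetic equations. The reduction method of Desoeuvres et al.\ rests on the theorem that such a law, if it is simple, is slower than each species on which it depends. Their proof treats linear, monomial and polynomial laws separately, by following chains of shared monomials. We give one short argument for all three types. The lowest order part of the conservation identity yields another conservation law, which by simplicity must involve all the species of the first. We also correct a supplementary statement about polynomial laws, determine which cases survive when reactions share rate constants, and recover the non-degeneracy theorem needed for model reduction.
\end{abstract}

\section{Introduction}

Models of cell signaling and metabolism are often written as {\em chemical reaction networks} (CRNs) whose rates span several orders of magnitude. Singular perturbation theory \cite{fenichel} exploits this separation to eliminate fast variables, and the elimination has been made algorithmic for networks with many timescales \cite{kruff}. It requires non-degenerate steady states of the fast dynamics. This requirement fails when the fast dynamics conserves some quantity, for instance the total amount of a pool of rapidly interconverting species.

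The usual remedy is to take the conserved quantities as new variables \cite{schneider,gorban}, and one then has to know that they are slow. In the tropical reduction of Radulescu, Vakulenko and Grigoriev \cite{rvg} this is a hypothesis. Desoeuvres, Iosif, L\"uders, Radulescu, Rahkooy, Sei{\ss} and Sturm \cite{main} made it a theorem: {\em a simple approximate conservation law is slower than all the species involved in it}. Their Theorems 18, 23 and 25 state this for linear, monomial and polynomial laws, respectively.\footnote{All numbers and comments concerning \cite{main} refer to its arXiv version.} Each of the three proofs joins the summands of the conservation identity by chains of shared monomials and propagates equalities of orders along these chains. We know of no other proof.

Here we replace the three proofs by one, which needs no chains, no case distinction and no preliminary lemma. We keep only the lowest order terms of the conservation identity and evaluate their coefficients at a point. The result is a linear conservation law, and simplicity forces it to involve every species of the original law. This avoids the connectivity claim in the polynomial case of \cite{main}, which can fail. The slowness assertions of all three theorems are proved in full, as are the supplementary assertions for linear and monomial laws. The supplementary assertion of Theorem 25 is false as stated, and we give the exact condition under which it holds.

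The plan of deducing equal orders from simplicity and then estimating the neglected terms is that of \cite{main}. Passing to the lowest weighted part of a first integral is a classical device of integrability theory \cite{furta,clz}. Independent rate constants are used to treat reactions one at a time in \cite[Section 5]{companion} for linear conservation laws, and in \cite{lumping} for linear lumping maps. Our contribution is to combine these two devices so that the chains become unnecessary.

Section~\ref{sec:models} describes the models and their scaling, and Section~\ref{sec:laws} defines the conservation laws. The main theorem is proved in Section~\ref{sec:general}. The rest of Section~\ref{sec:slow} contains consequences and complements, none of which is used in that proof.

\section{Models}\label{sec:models}

As in \cite{main}, the positive concentrations $\vx=(x_1,\ldots,x_n)$ obey
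\begin{equation}\label{eq:crn}
\dot x_i=f_i(\vk,\vx)=\sum_{j=1}^r S_{ij}k_j\vx^{\vect{\alpha}_j},\qquad 1\le i\le n,
\end{equation}
where $S_{ij}\in\ZZ$, $\vect{\alpha}_j\in\NN^n$, and the rate constants $\vk=(k_1,\ldots,k_r)$ are independent positive parameters. We assume that no $f_i$ is the zero polynomial, since a constant species can be absorbed into the rate constants.

A scaling $k_j=\epsilon^{e_j}\bar k_j$, $x_i=\epsilon^{d_i}y_i$, with arbitrary rational exponents, gives the monomial $\vk^{\vect{\beta}}\vx^{\vect{\alpha}}$ the {\bf order} $\langle\vect{e},\vect{\beta}\rangle+\langle\vect{d},\vect{\alpha}\rangle$. For a non-zero Laurent polynomial $g(\vk,\vx)$, let $V(g)$ be the least order of its terms. The sum of the terms of that order is the {\bf dominant part} $g^{(1)}$. We put $g^{(2)}=g-g^{(1)}$, $V(0)=\infty$ and $\partial_i=\partial/\partial x_i$. The usual rules
$$V(gh)=V(g)+V(h),\qquad V(g+h)\ge\min\{V(g),V(h)\}$$
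hold. The operator $x_i\partial_i$ multiplies each monomial by its exponent of $x_i$, and therefore
\begin{equation}\label{eq:euler}
V(x_i\partial_i g)\ge V(g),\quad\text{with equality if $g^{(1)}$ depends on $x_i$.}
\end{equation}

The {\bf truncated system} is
$$\dot x_i=f_i^{(1)}=\sum_{j=1}^r S^{(1)}_{ij}k_j\vx^{\vect{\alpha}_j},\qquad 1\le i\le n,$$
where $S^{(1)}_{ij}=S_{ij}$ if $k_j\vx^{\vect{\alpha}_j}$ has order $V(f_i)$, and $S^{(1)}_{ij}=0$ otherwise. The {\bf timescale orders} of $x_i$ and of a quantity $q=\phi(\vx)$ are the orders of $\dot x_i/x_i$ and $\dot q/q$ along the full system, that is
$$\mu_i=V(f_i)-d_i,\qquad \mu_q=V\Big(\sum_{i=1}^n f_i\,\partial_i\phi\Big)-V(\phi).$$
A larger timescale order means a {\bf slower} variable, and $\mu_q=\infty$ means that $q$ is constant in time. In \cite{main} orders are measured in powers of $\delta=\epsilon^{1/o}$ for a positive integer $o$, which multiplies all of them by $o$.

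\section{Approximate Conservation Laws}\label{sec:laws}

\begin{example}\label{ex:mm}
The Michaelis-Menten mechanism has the equations
$$\dot x_1=-k_1x_1x_3+k_2x_2,\qquad \dot x_2=-\dot x_3=k_1x_1x_3-k_2x_2-k_3x_2 .$$
For $\vect{d}=\vect{0}$ and $\vect{e}=(0,0,1)$ all species have timescale order $0$, and truncation deletes the terms containing $k_3$. The truncated system conserves the total substrate $q=x_1+x_2$. In the full system $\dot q=-k_3x_2$, so that $\mu_q=1$.
\end{example}

The next definition follows Definitions 3 and 5 of \cite{main}. We allow Laurent polynomials, in order to cover at once linear laws $\sum c_ix_i$, monomial laws $\prod x_i^{m_i}$ with $m_i\in\ZZ$, and polynomial laws.

\begin{definition}
A real Laurent polynomial $\phi(\vx)$ is an {\bf approximate conservation law}, or briefly a {\bf law}, if
\begin{equation}\label{eq:law}
\sum_{i=1}^n f_i^{(1)}\,\partial_i\phi=0
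\end{equation}
identically in $\vk$ and $\vx$. Its {\bf support} is the set $I=\{i\mid\partial_i\phi\ne0\}$. A non-constant law is {\bf simple} if it is not a sum or a product of two laws, one of which depends on at least one but fewer than $|I|$ variables.
\end{definition}

We use simplicity only through a weaker property. Call a non-constant law {\bf minimal} if the support of no non-constant law is a proper subset of its support. A simple law $\phi$ is minimal, because any law $\psi$ violating minimality gives the forbidden splitting $\phi=\psi+(\phi-\psi)$.

\section{Approximate Conservation Laws as Slow Variables}\label{sec:slow}

\subsection{The General Case}\label{sec:general}

\begin{theorem}\label{th:main}
Let $\phi$ be a simple, or merely minimal, approximate conservation law of \eqref{eq:crn} with support $I$, and let $q=\phi(\vx)$. Then
\begin{enumerate}
\item[(a)] the number $\nu_i=\mu_i+V(x_i\partial_i\phi)$ is the same for all $i\in I$;
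\item[(b)] $q$ is slower than every species involved in it: $\mu_q>\mu_i$ for all $i\in I$.
\end{enumerate}
\end{theorem}

\begin{proof}
The number $\nu_i$ is the order of the $i$-th summand of \eqref{eq:law}. Let $\nu=\min_{i\in I}\nu_i$, let $J\subseteq I$ be the set where this minimum is attained, and let $p_i=(\partial_i\phi)^{(1)}$ for $i\in J$. The terms of order $\nu$ in \eqref{eq:law} give
\begin{equation}\label{eq:lowest}
\sum_{i\in J}p_i\,f_i^{(1)}=0 .
\end{equation}
The $p_i$ do not contain $\vk$, so comparing coefficients of $k_j$ yields $\sum_{i\in J}p_i(\vx)S^{(1)}_{ij}=0$ for every $j$. Choose a positive point $\vect{a}$ at which some $p_i$ is non-zero. Evaluated at $\vect{a}$, these equations show that
$$\psi=\sum_{i\in J}p_i(\vect{a})\,x_i$$
is a non-constant law with support in $J$. Minimality forces $J=I$, which is (a).

By \eqref{eq:law} we have $\dot q=\sum_{i\in I}f_i^{(2)}\partial_i\phi$. Each summand has order greater than $\nu$, because $V(f_i^{(2)})>V(f_i^{(1)})$. Hence, for every $i\in I$, (a) and \eqref{eq:euler} give
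\[
\mu_q>\nu-V(\phi)=\mu_i+V(x_i\partial_i\phi)-V(\phi)\ge\mu_i. \qedhere
\]
\end{proof}

Part (b) is the slowness assertion of Theorems 18, 23 and 25 of \cite{main}. Part (a) gives the following information on the structure of a law.

\begin{corollary}\label{cor:structure}
In the situation of Theorem~\ref{th:main}, let $\mu_*=\max_{i\in I}\mu_i$.
\begin{enumerate}
\item[(i)] The dominant part $\phi^{(1)}$ depends only on species $x_i$ with $\mu_i=\mu_*$.
\item[(ii)] If $\phi$ is linear, then $d_i=V(\phi)+\mu_*-\mu_i$ for all $i\in I$. In particular, species of $\phi$ with equal timescale orders have equal concentration orders.
\item[(iii)] If $\phi$ is a monomial, then $\mu_i=\mu_*$ for all $i\in I$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\phi^{(1)}$ depends on $x_i$, then by \eqref{eq:euler} the order $V(x_i\partial_i\phi)$ takes its least possible value, so $\mu_i$ is maximal by (a). For a linear law, (a) reads $\mu_i+d_i=\nu$, and thus $V(\phi)=\min_{i\in I}d_i=\nu-\mu_*$. For a monomial law $x_i\partial_i\phi=m_i\phi$, and (a) reads $\mu_i=\nu-V(\phi)$.
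\end{proof}

Parts (ii) and (iii) contain the supplementary assertions of Theorems 18 and 23 of \cite{main}, and (ii) is also the structure theorem for linear laws (Theorem 20 there).

\subsection{Linear and Monomial Laws with Shared Rate Constants}

Some examples in \cite{main} use numerical rate constants, or the same constant for several monomials. This matters most for monomial laws. With independent constants, such a law satisfies $\sum_iS^{(1)}_{ij}m_i/x_i=0$ for every $j$, which forces all $m_i$ to vanish. Our proof covers these examples as well.

\begin{proposition}\label{prop:shared}
Replace the right hand sides of \eqref{eq:crn} by arbitrary non-zero polynomials $f_i\in\RR[\vk,\vx]$. Then Theorem~\ref{th:main} and Corollary~\ref{cor:structure} remain true for linear and for monomial laws. It is enough that $\phi$ be minimal among the laws of its own type.
\end{proposition}

\begin{proof}
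The form \eqref{eq:crn} was used only to obtain a law $\psi$ from \eqref{eq:lowest}. If $\phi=\sum c_ix_i$, then $p_i=c_i$, and \eqref{eq:lowest} says that $\psi=\sum_{i\in J}c_ix_i$ is a law. If $\phi=\prod x_i^{m_i}$, then $p_i=m_i\phi/x_i$, and \eqref{eq:lowest} multiplied by $\psi/\phi$ says that $\psi=\prod_{i\in J}x_i^{m_i}$ is a law.
\end{proof}

For polynomial laws there is no such extension, so the independence of the constants in \eqref{eq:crn} is needed.

\begin{example}\label{ex:shared}
Put $u=k_1x_1x_2(1-x_2)$ and $w=k_2x_3x_4(1-x_3)$, and consider
$$\dot x_1=-x_3u,\qquad \dot x_2=u-k_3x_2,\qquad \dot x_3=w,\qquad \dot x_4=-x_2w,$$
with $\vect{d}=\vect{0}$ and $\vect{e}=(0,2,1)$. The timescale orders of the species are $(0,0,2,2)$, and truncation deletes only the term $-k_3x_2$. The laws are the Laurent polynomials annihilated by both $\partial_2-x_3\partial_1$ and $\partial_3-x_2\partial_4$. One of them is $\phi=x_1+x_2x_3+x_4$. Every law $\psi$ is also annihilated by the commutator $\partial_1-\partial_4$ of these operators, so $\nabla\psi=(\partial_1\psi)\,(1,x_3,x_2,1)$. Thus all non-constant laws depend on four variables, and $\phi$ is simple. However $\dot q=-k_3x_2x_3$, so $\mu_q=1$ and $q$ is faster than $x_3$ and $x_4$.
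\end{example}

\subsection{The Structure of Polynomial Laws}

We return to \eqref{eq:crn}. The supplementary assertion of \cite[Theorem 25]{main} is that the non-constant monomials of a simple polynomial law have a common order whenever its species have a common timescale order. The precise statement is as follows.

\begin{proposition}\label{prop:poly}
A minimal polynomial law of \eqref{eq:crn} with support $I$ has the form $\phi=P(\ell)$, where $P$ is a univariate polynomial and $\ell$ is a minimal linear law with support $I$. If the $\mu_i$, $i\in I$, are all equal, then the $d_i$, $i\in I$, have a common value $d$. In this case the non-constant monomials of $\phi$ have a common order if and only if $d=0$ or they have a common degree.
\end{proposition}

\begin{proof}
Comparing coefficients of $k_j$ in \eqref{eq:law} shows that, for every point $\vect{a}$, the linear form $\langle\nabla\phi(\vect{a}),\vx\rangle$ is a law with support in $I$. Two linearly independent such forms would have a non-zero combination omitting a variable of $I$, contrary to minimality. They are therefore all multiples of one linear law $\ell$, whose support is $I$. Hence $\phi$ is constant in the directions of $\ker\ell$, that is $\phi=P(\ell)$. If the $\mu_i$ are equal, Corollary~\ref{cor:structure}(ii) applied to $\ell$ gives $d_i=d$ on $I$. A monomial of $\phi$ of degree $h$ then has order $hd$.
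\end{proof}

\begin{example}\label{ex:square}
For $\dot x_1=-\dot x_2=k_2x_2-k_1x_1$, every non-constant law depends on both variables and so is simple. Let $\ell=x_1+x_2$. With $\vect{e}=(0,0)$ and $\vect{d}=(1,1)$ we have $\mu_1=\mu_2=0$, while the law $\ell+\ell^2$ has monomials of orders $1$ and $2$. So the supplementary assertion fails without the condition in Proposition~\ref{prop:poly}. The connectivity claim in its proof fails too, since the summands of \eqref{eq:law} coming from $\ell$ and from $\ell^2$ have different degrees and share no monomial.

With $\vect{e}=(0,1)$ and $\vect{d}=(1,0)$ we have $\mu_1=0$ and $\mu_2=1$, while the law $\ell^2$ contains $x_1x_2$. Thus a simple polynomial law need not be a sum of parts each belonging to one timescale, as stated in \cite[Theorem 26]{main}. The statement about dominant terms in that theorem is correct, by Corollary~\ref{cor:structure}(i).
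\end{example}

\subsection{Elimination of Variables at Quasi-equilibrium}

The reduction algorithms of \cite{main} also use Theorem 37 there, which says that replacing species by conservation laws restores non-degeneracy. Its proof relies on the structure theorems, so we derive it from the results above. The last step is the Schur complement argument of \cite{main}, phrased in terms of kernels.

Group the species by timescale order into vectors $\vx_1,\ldots,\vx_m$, fastest first. Let $\vX_h=(\vx_1,\ldots,\vx_h)$, and let $\vF_h^{(1)}$ be the vector of truncated right hand sides of these species. Fix $l$, and let $\vPhi$ be a vector of $s$ minimal linear, monomial or polynomial laws that depend only on $\vX_l$. Split $\vx_l=(\check{\vx},\hat{\vx})$, where $\check{\vx}$ consists of the $s$ species to be eliminated, and put $\hat{\vX}=(\vX_{l-1},\hat{\vx})$. Split $\vF_l^{(1)}$ accordingly into $\check{\vect{f}}^{(1)}$ and $\hat{\vF}^{(1)}$.

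\begin{condition}\label{cond:rank}
At every positive zero of $\vF_l^{(1)}$, the matrices $D_{\vX_h}\vF_h^{(1)}$ for $h<l$ and the square matrix $D_{\vX_l}(\vPhi^{(1)},\hat{\vF}^{(1)})$ are invertible.
\end{condition}

\begin{theorem}\label{th:qe}
Assume Condition~\ref{cond:rank}, and consider a positive point at which $\hat{\vF}^{(1)}=0$ and $D_{\check{\vx}}\vPhi$ is invertible. Near this point the equation $\vPhi^{(1)}=\vx^c$ has a unique smooth solution $\check{\vx}=\vPsi(\hat{\vx},\vx^c)$. Substituting it into $\vF_h^{(1)}$ for $h<l$ and into $\hat{\vF}^{(1)}$ gives functions whose Jacobians, with respect to $\vX_h$ and $\hat{\vX}$ respectively, are invertible at this point.
\end{theorem}

\begin{proof}
The identity $(D_{\check{\vx}}\vPhi)\check{\vect{f}}^{(1)}+(D_{\hat{\vX}}\vPhi)\hat{\vF}^{(1)}=0$ gives $\check{\vect{f}}^{(1)}=0$, so Condition~\ref{cond:rank} applies at the point. Every component $\phi$ of $\vPhi$ involves a species of $\check{\vx}$. By Corollary~\ref{cor:structure}(i), $\vPhi^{(1)}$ therefore depends only on $\vx_l$.

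The rows $D_{\vx_l}\phi$ and $D_{\vx_l}\phi^{(1)}$ are proportional. For a monomial law they are equal. Otherwise $\phi=P(\ell)$, the dominant part $\phi^{(1)}$ is a polynomial in $\ell^{(1)}$, and $\ell^{(1)}$ is the $\vx_l$-part of $\ell$ by Corollary~\ref{cor:structure}(ii). Both rows are then multiples of $D_{\vx_l}\ell$. Neither row vanishes, by the two invertibility assumptions. So $D_{\check{\vx}}\vPhi^{(1)}$ is invertible together with $D_{\check{\vx}}\vPhi$, and the implicit function theorem provides $\vPsi$.

As $\vPsi$ does not depend on $\vX_{l-1}$, the Jacobians for $h<l$ are unchanged by the substitution. Let $\vect{v}$ lie in the kernel of the last Jacobian, and extend it by the $\check{\vx}$-component $(D_{\hat{\vX}}\vPsi)\vect{v}$. By the chain rule the extended vector is annihilated by $D_{\vX_l}\hat{\vF}^{(1)}$ and by $D_{\vX_l}\vPhi^{(1)}$. Condition~\ref{cond:rank} gives $\vect{v}=0$.
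\end{proof}

For linear and monomial laws this proof also applies to the systems of Proposition~\ref{prop:shared}.

\section{Conclusions}

The slowness of simple approximate conservation laws follows from the lowest order part of the identity that defines them. The argument needs only minimality of the support, and it works for any scaling, tropically equilibrated or not. For linear and monomial laws it applies to every polynomial system. For polynomial laws it applies to the networks \eqref{eq:crn}, where minimal laws turn out to be polynomials in a single pool of species. When a model ties several monomials to one rate constant, Example~\ref{ex:shared} shows that the timescale of a polynomial law should be computed before that law is used as a slow variable.

\end{document}
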